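\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathsf k}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[On numerically exceptional collections on surfaces]{On numerically exceptional collections of line bundles on surfaces}
\author{Claude}
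\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all smooth projective surfaces, over any field, on which every numerically exceptional collection of line bundles of maximal length is a standard augmentation, and all geometrically rational surfaces on which every such collection is exceptional. We also describe all full exceptional collections of line bundles on an arbitrary rational surface over an algebraically closed field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the surfaces on which the Euler pairing alone detects exceptional collections of line bundles. Let $X$ be a smooth projective geometrically connected surface over a field $\k$. Write $\bar X=X\times_\k\bar\k$, and let $\rho$ be the rank of $\Pic X$ modulo numerical equivalence. A sequence of line bundles $L_1,\ldots,L_n$ is called
\begin{enumerate}
\item \emph{exceptional} if $\RHom(L_a,L_a)=\k$, and $\RHom(L_b,L_a)=0$ for $a<b$;
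\item \emph{numerically exceptional} if $\chi(L_a,L_a)=1$, and $\chi(L_b,L_a)=0$ for $a<b$;
\item \emph{full} if it generates $\D^b(X)$, and \emph{of maximal length} if $n=\rho+2$.
\end{enumerate}

The main source of full exceptional collections of line bundles is a construction by L.\,Hille and M.\,Perling \cite{HP}. It starts on $\P^2$ or on a Hirzebruch surface $F_d$ and adds one line bundle at each blow-up. The resulting collections are called \emph{standard augmentations}. A.\,Elagin and V.\,Lunts \cite{EL} proved that on a del Pezzo surface every numerically exceptional collection of line bundles of maximal length is a standard augmentation, and so is exceptional and full. J.\,Krah \cite{Kr1} extended this to the blow-up of nine very general points of the complex plane. He also found a collection that is not exceptional on a blow-up of eight special points, and one that is exceptional but not full on the blow-up of ten general points \cite{Kr2}.

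We determine the exact range of the theorem of Elagin and Lunts. By a \emph{$(-m)$-curve} we mean a smooth rational curve of square $-m$. We call a surface \emph{unnodal} if it has no $(-m)$-curves with $m\ge2$.

\begin{theorem}\label{thA}
Let $X$ be a surface over any field that has a numerically exceptional collection of line bundles of maximal length. The following are equivalent:
\begin{enumerate}
\item every such collection is a standard augmentation;
\item every such collection is exceptional and full;
\item $\bar X$ is a del Pezzo surface, a Hirzebruch surface $F_d$ with $d$ odd, or an unnodal rational surface with $K^2=0$.
\end{enumerate}
\end{theorem}

Besides the surfaces considered by Krah, the last class contains, for example, all relatively minimal rational elliptic surfaces with irreducible fibres.

If one asks only for exceptionality, the range grows by exactly one step. Write $(d;m_1,\ldots,m_r)$ for the class $dH-\sum m_iE_i$ on a blow-up of the plane, with exponents denoting repetition, and let $W$ be the Weyl group (see Section~\ref{ssurf}).

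\begin{theorem}\label{thB}
Let $X$ be a geometrically rational surface over any field that has a numerically exceptional collection of line bundles of maximal length. All such collections are exceptional if and only if either $X$ satisfies the conditions of Theorem~\ref{thA}, or $\bar X$ is a blow-up of $\P^2$ at ten points on which no $W$-conjugate of $E_1-E_2$ or of
\begin{equation}\label{list}
\begin{gathered}
(6;1,2^9),\qquad (38;12^{10}),\qquad (13d+6;\,5d+1,(4d+2)^9),\\
(13d;\,5d-1,4d+1,(4d)^8)\qquad (d\ge1)
\end{gathered}
\end{equation}
is effective. Ten generic points satisfy this condition, in every characteristic.
\end{theorem}

In particular, the property never holds for $\rho\ge12$. For generic complex points a part of the last assertion is known. The first two classes in (\ref{list}) and the case $d=1$ occur in \cite{Kr2}. The last series was treated by S.\,Ma, Y.\,Xiong and S.\,Yang \cite{MXY}, who applied Krah's involution to one infinite family of full collections and asked whether other full collections also give phantom categories. Corollary~\ref{corten} shows that all full exceptional collections of line bundles do.

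On the remaining surfaces one can still ask which collections are full and exceptional. They need not be standard augmentations: see A.\,Hochenegger \cite{Ho}, who used spherical twists, and A.\,Elagin, J.\,Xu and S.\,Zhang \cite{EXZ}, whose example lives on a weak del Pezzo surface of degree~$2$. We show that two further operations suffice: a \emph{twist} in a $(-2)$-curve and a \emph{move} of a blown-up point (Definition~\ref{defop}).

\begin{theorem}\label{thC}
Let $X$ be a rational surface over an algebraically closed field.
\begin{enumerate}
\item A collection of line bundles on $X$ is full and exceptional if and only if it is obtained from a full exceptional collection of line bundles on $\P^2$ or $F_d$ by augmentations, twists and moves.
\item If $X$ has no $(-m)$-curves with $m\ge3$ (for example, if $X$ is a weak del Pezzo surface), then every full exceptional collection of line bundles is obtained from a standard augmentation on $X$ by twists.
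\end{enumerate}
\end{theorem}

By a theorem of X.\,Lin and S.\,Zhang \cite{LZ}, which we do not use, irrational surfaces have no full exceptional collections of line bundles. We leave two questions open: whether moves can be replaced by mutations, and which irrational surfaces have the property considered in Theorem~\ref{thB}.

\section{Preliminaries}

The field $\k$ is algebraically closed unless we say otherwise. We write $K=K_X$.

\subsection{Generalities on surfaces}\label{ssurf}

Let $X$ be rational with $\rho=r+1\ge3$. A one-point blow-up of $F_d$ is also a blow-up of $F_{d+1}$ or $F_{d-1}$, so $X$ is an iterated blow-up of some $F_d$ with $d$ odd. Let $F$, $B$ and $E_2,\ldots,E_r$ be the total transforms of the fibre, the negative section and the successive exceptional curves. Put $H=B+\frac{d+1}2F$ and $E_1=H-F$. We call $(H,E_1,\ldots,E_r)$ a \emph{marking}. It is an orthogonal basis of $\Pic X$ with $H^2=1$, $E_i^2=-1$ and $K=-3H+\sum E_i$. The class $F=H-E_1$ is nef.

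A \emph{root} is a class $\alpha$ with $\alpha^2=-2$ and $\alpha\cdot K=0$. It defines the reflection $s_\alpha(D)=D+(D\cdot\alpha)\alpha$. The \emph{simple roots} are $E_i-E_{i+1}$ and, if $r\ge3$, $H-E_1-E_2-E_3$. Their reflections generate the Weyl group $W$, and their $W$-conjugates are the \emph{real roots}. The next lemma goes back to M.\,Nagata \cite{Na}.

\begin{lemma}\label{lemW}
Suppose that no real root is effective. Then every $W$-conjugate of the marking is a marking that presents $X$ as a blow-up of $\P^2$ at distinct points. If $r\ge3$ and $D$ is nef or an irreducible curve, then in one of these markings $D$ is some $E_i$ or a non-negative integer combination of
\begin{equation}\label{gens}
H,\quad H-E_1,\quad 2H-E_1-E_2,\quad J_i=3H-E_1-\ldots-E_i\quad(3\le i\le r).
\end{equation}
\end{lemma}
\begin{proof}
If $d\ge3$, then $E_1-E_2=B+\frac{d-3}2F+(F-E_2)$ is effective. So $d=1$ and $X$ is a blow-up of $\P^2$. The points are distinct and no three are collinear, since otherwise a real root would be effective. Hence each simple reflection is realized by renumbering or by a quadratic transformation, and we can iterate.

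Choose a conjugate marking with $e=D\cdot H$ minimal, and order the numbers $m_i=D\cdot E_i$ decreasingly. If $D$ is not an $E_i$, then $m_i\ge0$, and $e\ge m_1+m_2+m_3$ by minimality. The required coefficients are $e-m_1-m_2-m_3$ and $m_i-m_{i+1}$, where $m_{r+1}=0$.
\end{proof}

Let $X_r$ be the blow-up of $\P^2$ at $r$ \emph{generic} points, that is, points whose coordinates are algebraically independent over the prime field. Quadratic transformations preserve genericity. So effectivity on $X_r$ is $W$-invariant, and no real root is effective. Deforming $F_d$ to $F_1$ and varying the centres of the blow-ups, we include any marked $X$ in a smooth projective family of marked surfaces with irreducible base and geometric generic fibre $X_r$.

\begin{lemma}[cf.\ {\cite{dF}}]\label{lemgen}
The surface $X_r$ is unnodal.
\end{lemma}
\begin{proof}
Specialize the points to generic points of a smooth cubic $\Gamma$. Restriction of line bundles to $\Gamma$ is then injective, so every other curve meets $\Gamma$. A smooth rational curve $C\subset X_r$ specializes to a sum of rational curves, none of which is $\Gamma$. Therefore $C^2+2=-K\cdot C>0$.
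\end{proof}

For $r=10$ we have $K^2=-1$, and Krah's involution
$$\iota(D)=-D-2(D\cdot K)K$$
is an isometry that fixes $K$ and commutes with $W$. The lattice $K^\perp$ is even and unimodular of signature $(1,9)$. Its orthogonal group is $\pm W$, and all its roots are $W$-conjugate \cite{Vin}. Hence the group of isometries of $\Pic X$ fixing $K$ is $W\sqcup\iota W$; see also \cite{Kr1}.

\subsection{Generalities on exceptional collections}

Let $L_1,\ldots,L_n$ be an exceptional collection of line bundles on a surface, with right orthogonal $\mathcal A$. For $G\in\D^b(X)$ put $G_{n+1}=G$ and define $G_a$ by the triangles
\begin{equation}\label{mut}
V_a\otimes L_a\to G_{a+1}\to G_a,\qquad V_a=\RHom(L_a,G_{a+1}).
\end{equation}
Then $G_1$ is the projection of $G$ to $\mathcal A$. These triangles can be formed in a smooth projective family. Taking for $G$ a vector bundle that generates the derived category of each fibre, we see that being full and exceptional is an open condition.

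The next lemma is a simple form of A.\,Kuznetsov's height criterion \cite{Ku}.

\begin{lemma}\label{lemhom}
If the collection is full, then $\Hom(L_a,L_b)\ne0$ for some $2\le a<b\le n$.
\end{lemma}
\begin{proof}
Assume the contrary and take $G=\O_x$ for a point $x$. Descending induction on $a\ge2$ shows that $\RHom(L_b,G_a)$ lies in degrees $\ge0$ for $2\le b<a$, and in degrees $\ge-1$ for $b=1$. So every $V_a$ lies in degrees $\ge-1$. Since $\RHom(\O_x,L_a)$ lies in degree $2$, the maps $\Hom(\O_x,G_{a+1})\to\Hom(\O_x,G_a)$ are injective. Thus $G_1\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{lemsilt}
Let $X$ be rational, $n=\rho+2$, and $\Ext^2(L_a,L_b)=0$ for all $a,b$. Let $C$ be a $(-1)$-curve on which every $L_a$ has degree $0$ or $1$. If $L_1,\ldots,L_n,\O_C$ generate $\D^b(X)$, then $L_1,\ldots,L_n$ is full.
\end{lemma}
\begin{proof}
Take $G=\O_C$, so that $G_1$ generates $\mathcal A$. The complexes $\RHom(L_a,G)$ and $\RHom(G,G)$ lie in degree $0$. The complexes $\RHom(G,L_a)$ and $\RHom(L_b,L_a)$ lie in degrees $\le1$. By descending induction on $a$, all $\RHom(L_b,G_a)$ and $\RHom(G,G_a)$ lie in degrees $\le0$. Hence so does $\RHom(G_1,G_1)=\RHom(G,G_1)$.

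If a Krull--Schmidt triangulated category has a generator without self-extensions of positive degree, then the distinct indecomposable summands of this generator form a basis of $K_0$ \cite[Theorem 2.27]{AI}. But $K_0(\mathcal A)=0$, because $K_0(X)\cong\Z^n$. So $G_1=0$.
\end{proof}

\subsection{Left-orthogonal divisors}

Assume that $h^1(\O_X)=h^2(\O_X)=0$. A divisor $D$ is \emph{left-orthogonal} if $\O(-D)$ is acyclic, that is, has no cohomology. By Riemann--Roch, the equality $\chi(-D)=0$ implies
$$(K+D)\cdot D=-2,\qquad \chi(D)=-K\cdot D=D^2+2.$$
Note also that $h^2(D)=0$ for any effective $D$. For part (1) below compare \cite{El,HoP}.

\begin{lemma}\label{lemlo}
Let $D$ be an effective left-orthogonal divisor and $C$ one of its components.
\begin{enumerate}
\item $C$ is smooth and rational. If $D\ne C$, then $(D-C)\cdot C\ge1$. Call $C$ a \emph{leaf} if equality holds; then $D-C$ is left-orthogonal. If $D$ is not prime, it has at least two leaves, counted with their multiplicities in $D$.
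\item If line bundles $M$ and $M(-D)$ are acyclic, then $-1\le M\cdot C\le(D-C)\cdot C-1$.
\item If $h^0(D)\ge2$, then some member of $|D|$ has a component $F$ with $F^2\ge0$. The system $|F|$ is base point free and $X$ is rational.
\item If $X$ is unnodal, then $\chi(D)\ge1$, and $D$ is nef or a $(-1)$-curve.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $h^0(\O_D)=1$ and $h^1(\O_D)=0$. So $h^1(\O_Z)=0$ and $\chi(\O_Z)\ge1$ for $0<Z\le D$. Hence $C\cong\P^1$, and for $D\ne C$ we get $(D-C)\cdot C=\chi(\O_C)+\chi(\O_{D-C})-1\ge1$. Thus $(K+D)\cdot C\ge-1$, with equality exactly for leaves, whereas $(K+D)\cdot D=-2$. For a leaf, the cokernel of $\O(-D)\to\O(C-D)$ is the acyclic sheaf $\O_C(-1)$.

(2) The sheaf $M|_D$ is acyclic. So its quotient $M|_C$ has no $H^1$, and its subsheaf $M(C-D)|_C$ has no $H^0$.

(3) The members of $|D|$ have infinitely many distinct components. These have bounded degree, so two of them are numerically equivalent. This gives $F$. The system $|F|$ is free because $F\cong\P^1$ and $h^1(\O_X)=0$. Since $K\cdot F<0$, Castelnuovo's criterion applies.

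(4) Every component has $-K\cdot C=C^2+2\ge1$. If $D\ne C$, then $D\cdot C\ge C^2+1\ge0$.
\end{proof}

\subsection{Toric systems}

We recall some facts from \cite{HP} and \cite[Section 2]{EL}. From now on $n=\rho+2$. Given line bundles $L_a=\O(D_a)$, $1\le a\le n$, define $D_a$ for all $a\in\Z$ by $D_{a+n}=D_a-K$, and put $A_a=D_{a+1}-D_a$. If $\chi(\O_X)=1$, the collection is numerically exceptional if and only if the cyclic sequence $A=(A_1,\ldots,A_n)$ is a \emph{toric system}. This means that adjacent elements have product $1$, other distinct elements have product $0$, and $\sum A_a=-K$. We transfer all terminology from collections to toric systems.

An \emph{arc} is a class $D_b-D_a$ with $a<b<a+n$. Every arc $D$ has $\chi(-D)=0$, and $-K-D$ is again an arc. By Serre duality, on a rational surface
\begin{equation}\label{crit}
\begin{aligned}
A\text{ is exceptional}&\iff\text{all arcs are left-orthogonal}\\
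&\iff h^0(-D)=0\text{ for all arcs }D.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 3.5]{HP}}, {\cite[Theorem 3.5]{Vi}}]\label{thHP}
Let $A$ be a toric system on a surface with $\chi(\O_X)=1$ over any field. Then there is a smooth projective toric surface $Y$ whose invariant curves $T_1,\ldots,T_n$, taken in cyclic order, satisfy $T_a^2=A_a^2$.
\end{theorem}

The $T_a$ generate a unimodular lattice of rank $\rho$ and have the same Gram matrix as the $A_a$. So $T_a\mapsto A_a$ is an isometry of $\Pic Y$ onto $\Pic X$ modulo numerical equivalence, and it sends $K_Y$ to $K$.

Isometries fixing $K$ take toric systems to toric systems. On a marked surface the collection
\begin{equation}\label{basic}
\O,\ \O(E_r),\ \ldots,\ \O(E_1),\ \O(H),\ \O(2H)
\end{equation}
has the toric system $(E_r,E_{r-1}-E_r,\ldots,E_1-E_2,H-E_1,H,H-\sum E_i)$. The root $H-E_1-E_2-E_3$ is its last element if $r=3$, and is conjugate to $E_3-E_4$ if $r\ge4$. Applying $W$, we obtain

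\begin{lemma}\label{lemroot}
Every real root is an element of a toric system. Hence, if all toric systems are exceptional, then no real root is effective.\qed
\end{lemma}

On $F_d$ let $S=B+dF$. The toric systems
\begin{equation}\label{hirz}
(F,\ S+aF,\ F,\ S-(a+d)F),\qquad a\in\Z,
\end{equation}
are full and exceptional. Up to cyclic shifts, and the choice of a ruling for $d=0$, there are no other exceptional ones. Non-exceptional toric systems exist exactly when $d>0$ is even. See \cite[Proposition 5.2]{HP} and \cite[Section 2.5]{EL}. The only toric system on $\P^2$ is $(H,H,H)$.

\subsection{Augmentations}

Let $p\colon X\to X'$ be the blow-up of a point, with exceptional curve $E$. An \emph{augmentation} of a toric system on $X'$ is obtained by pulling it back, inserting $E$ between two adjacent elements, and subtracting $E$ from both. A \emph{standard augmentation} is an iterated augmentation of a full exceptional toric system on $\P^2$ or $F_d$.

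\begin{prop}[{\cite[Section 2.6 and Proposition 3.3]{EL}}]\label{propaug}
A toric system is full and exceptional if and only if its augmentation is. A toric system that has a $(-1)$-curve $E$ as an element is an augmentation of a toric system on the blow-down of $E$.
\end{prop}

Consider the condition
\begin{equation}\label{h2}
h^2(D)=0\quad\text{for every arc }D.
\end{equation}
It holds on $\P^2$, and it holds for (\ref{hirz}) because there $(K-D)\cdot F<0$. The arcs of an augmentation are $E$, $-K-E$, and classes $p^*D$ or $p^*D-E$ with $D$ an arc on $X'$. For these classes $h^2$ equals $0$, $h^0(2K_{X'})$ and $h^2(D)$ respectively. So augmentations on rational surfaces preserve (\ref{h2}), and standard augmentations satisfy it.

On a marked surface, a \emph{model system} is an iterated augmentation of a system (\ref{hirz}) along the blow-ups that define the marking. As sequences of vectors in the basis $H,E_1,\ldots,E_r$, the model systems do not depend on the surface. Their arcs satisfy $0\le D\cdot F\le2$.

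\begin{lemma}\label{lemmodel}
Every toric system on a marked surface is the image of a model system under an isometry fixing $K$.
\end{lemma}
\begin{proof}
The surface $Y$ of Theorem~\ref{thHP} blows down equivariantly to a toric surface with squares $(0,c,-1,-1,-c-1)$, and hence to one with squares $(0,b,0,-b)$ where $b$ is odd. Since $d$ is odd, some system (\ref{hirz}) has these squares. Augment it at the positions at which $Y$ is blown up. The resulting model system has the same squares as the given one, so the two differ by an isometry fixing $K$.
\end{proof}

\begin{lemma}\label{lemfield}
Let $\k$ be arbitrary, and let $X$ be a geometrically rational surface with a toric system. Then $\Pic X=\Pic\bar X$. A toric system is exceptional, full and exceptional, or a standard augmentation on $X$ if and only if it is so on $\bar X$.
\end{lemma}
\begin{proof}
We argue as in \cite{Vi} and \cite[Section 3]{EL}. We have $10-\rho(\bar X)=K^2=K_Y^2=10-\rho(X)$. So $\Pic X$ is a unimodular sublattice of full rank in $\Pic\bar X$, and the two coincide. Exceptionality and fullness are unaffected by field extensions. A $(-1)$-curve on $\bar X$ is the only member of its linear system, so it is defined over $\k$. It carries a line bundle of degree one, so it is $\P^1_\k$ and contracts to a $\k$-point. Finally, if $\bar X$ is $\P^2$ or $F_d$, then the class of a line, or those of a fibre and a section, identify $X$ with $\P^2$ or $F_d$ over $\k$.
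\end{proof}

\subsection{Twists and moves}

Call a curve $C$ \emph{balanced} for a toric system if, after a cyclic shift and tensoring by a line bundle, $D_a\cdot C\in\{0,1\}$ for $1\le a\le n$.

\begin{definition}\label{defop}
Let $A$ be an exceptional toric system and $C$ a balanced curve.
\begin{enumerate}
\item If $C$ is a $(-2)$-curve, the \emph{twist} of $A$ in $C$ is the system $s_C(A)$.
\item If $C$ is a $(-1)$-curve, let $p\colon X\to X'$ contract it, and let $X_y$ be the blow-up of $X'$ at a point $y$. Identify $\Pic X_y$ with $\Pic X=\Pic X'\oplus\Z C$. If $A$ is exceptional on $X_y$, passing from $X$ to $X_y$ is called a \emph{move}.
\end{enumerate}
\end{definition}

The inverse of a twist is a twist, and the inverse of a move is a move. The allowed points $y$ are easy to find. Write $L_a=p^*L'_a(-\varepsilon_aC)$ with $\varepsilon_a\in\{0,1\}$. If $a<b$ and $\varepsilon_a>\varepsilon_b$, then $\RHom(L'_b,L'_a)=\k$, and $y$ has to avoid the zeros of the nonzero map $L'_b\to L'_a$. The other pairs impose no condition.

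\begin{prop}\label{propop}
Let $A$ be a full exceptional toric system on a rational surface.
\begin{enumerate}
\item A twist of $A$ is full and exceptional. It satisfies (\ref{h2}) if $A$ does.
\item If $A$ satisfies (\ref{h2}), then after a move it is still full and satisfies (\ref{h2}).
\end{enumerate}
\end{prop}
\begin{proof}
(1) Since $K\cdot C=0$, we have $D_a\cdot C\in\{0,1\}$ for all $a\in\Z$. The inverse spherical twist in $\O_C$ is an autoequivalence \cite{ST}. It fixes a line bundle of degree $1$ on $C$, and sends a line bundle $L$ of degree $0$ to $L(-C)$. So it replaces $D_a$ by $s_C(D_a)-C$.

(2) Every arc has $D\cdot C\ge-1$, so $K-D=p^*Z+jC$ with $j\ge0$. Hence $h^2(D)=h^0(X',Z)$ does not depend on $y$. The functor $Rp_*(-\otimes\O(C))$ is essentially surjective and sends $L_a$ to $L'_a$. So the $L'_a$ generate $\D^b(X')$. On $X_y$, the category generated by the $L_a$ and $\O_C$ contains the pull-backs of the $L'_a$. By Orlov's blow-up formula \cite{Or} it is all of $\D^b(X_y)$. Now apply Lemma~\ref{lemsilt}.
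\end{proof}

\section{Main results}

\subsection{Surfaces on which all toric systems are standard}

Here we prove Theorem~\ref{thA}. We begin with a necessary condition for fullness. Deforming the surface until a curve can be contracted is also the strategy of \cite{LZ}.

\begin{prop}\label{propunn}
A full exceptional toric system on an unnodal rational surface is a standard augmentation.
\end{prop}
\begin{proof}
For $n\le4$ this holds by definition. A blow-down of an unnodal surface is unnodal. So for $n\ge5$ it suffices, by Proposition~\ref{propaug}, to find an element that is a $(-1)$-curve.

By Lemma~\ref{lemhom} there is an effective arc. Let $D$ be a shortest one, and suppose that it splits into two consecutive arcs $D'$ and $D''$. Then $\chi(D')+\chi(D'')=\chi(D)\ge1$ by Lemma~\ref{lemlo}(4), say $\chi(D')\ge1$. Moreover,
$$h^2(D')=h^0(K+D''-D)\le h^0(K+D'')=h^2(-D'')=0.$$
So $D'$ is effective, a contradiction. Thus $D=A_i$ for some $i$.

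If $A_i$ is not a $(-1)$-curve, it is nef. The toric surface $Y$ is not minimal, so some $A_j$ has square $-1$. Since $(K-A_j)\cdot A_i<0$ and $\chi(A_j)=1$, the class $A_j$ is effective. By Lemma~\ref{lemlo}(4) it is a $(-1)$-curve.
\end{proof}

\begin{corollary}\label{coreff}
In a full exceptional toric system on a rational surface with $\rho\ge3$, every element of square $\ge-1$ is effective.
\end{corollary}
\begin{proof}
Deform the surface to $X_r$. The system stays full and exceptional, so it becomes a standard augmentation by Lemma~\ref{lemgen} and Proposition~\ref{propunn}. By (\ref{h2}), an element with $\chi(A_i)\ge1$ is effective on $X_r$. By semicontinuity it is effective on $X$.
\end{proof}

\begin{prop}\label{propsmall}
Let $X$ be rational with $\rho\le10$. If $X$ satisfies condition (3) of Theorem~\ref{thA}, then all toric systems on $X$ are standard augmentations. Otherwise some toric system is not exceptional.
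\end{prop}
\begin{proof}
The case $\rho\le2$ was recalled above, so let $3\le\rho\le10$. Then $K^2\ge0$.

Suppose that $X$ is unnodal. By Riemann--Roch there is a divisor $\Gamma\in|-K|$. An irreducible curve $C$ with $K\cdot C>0$ would satisfy $C<\Gamma$. Then $h^1(\O_C)=h^0(K+C)=0$, and $C$ would be a $(-m)$-curve with $m\ge3$. So $-K$ is nef. An irreducible curve with $K\cdot C=0$ has $C^2\ge0$, since it is not a $(-2)$-curve. By the Hodge index theorem this forces $K^2=0$ and $C$ proportional to $K$. In particular, $X$ is del Pezzo if $K^2>0$. So in the present range condition (3) just says that $X$ is unnodal.

Take a toric system on such an $X$ and an element $A_i$ of square $-1$. We have $\chi(A_i)=1$ and $(K-A_i)\cdot(-K)<0$, so $A_i$ is effective. Since $-K\cdot A_i=1$, we can write $A_i=E+Z$, where $E$ is irreducible, $-K\cdot E=1$, and all components of $Z$ are orthogonal to $K$. Then $Z\equiv-\mu K$ with $\mu\ge0$ and $Z^2=0$, so $-1=E^2+2\mu$. By adjunction $E^2\ge-1$. Hence $Z=0$ and $A_i$ is a $(-1)$-curve. Proposition~\ref{propaug} and induction, ending at $F_0$ or $F_1$, show that the system is a standard augmentation.

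Conversely, suppose that all toric systems are exceptional. Then Lemma~\ref{lemW} applies, by Lemma~\ref{lemroot}. For $r=2$ it shows that $X$ is del Pezzo. For $3\le r\le9$ all products of the classes (\ref{gens}), including their squares, are non-negative. So every irreducible curve of negative square is an $E_i$ in some marking, and $X$ is unnodal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
The implication (3)$\Rightarrow$(1) follows from Proposition~\ref{propsmall} and Lemma~\ref{lemfield}, and (1)$\Rightarrow$(2) follows from Proposition~\ref{propaug}. Assume (2).

We first show that $\bar X$ is rational. By Theorem~\ref{thHP}, the numerical lattice of $X$ with its canonical class is that of a rational surface. So $X$ has a collection with the numerical classes of (\ref{basic}), for some $r\ge0$, or with those of $\O,\O(1,0),\O(1,1),\O(2,1)$ on $\P^1\times\P^1$. It is full and exceptional. Lemma~\ref{lemhom} gives an effective arc $D=D_b-D_a$ with $2\le a<b\le n$. This arc is not $E_i-E_j$, because the collection with $\O(E_i)$ and $\O(E_j)$ interchanged is also exceptional by (2). All other candidates have $D^2\ge0$. So $h^0(D)\ge2$, and $\bar X$ is rational by Lemma~\ref{lemlo}(3).

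By Lemma~\ref{lemfield} we may now assume $\k=\bar\k$. By Proposition~\ref{propsmall} it remains to exclude $r\ge10$. Let $\iota$ act on the span of $H,E_1,\ldots,E_{10}$ as above and fix the other $E_i$. The image under $\iota$ of the toric system of (\ref{basic}) contains $\iota(H)=-H-6J_{10}$. This class has square $1$ and degree $-13$ on the nef class $F$, which contradicts Corollary~\ref{coreff}.
\end{proof}

\subsection{Surfaces on which all toric systems are exceptional}

Here we prove Theorem~\ref{thB}. The classes (\ref{list}) are the classes $-\iota(D)=D-2\chi(D)K$, where $D$ is one of
\begin{equation}\label{forms}
E_1,\qquad 2H,\qquad dH-(d-1)E_1,\qquad dH-(d-1)E_1-E_2\qquad(d\ge1).
\end{equation}

\begin{lemma}\label{lemforms}
Every effective left-orthogonal divisor $D$ on $X_{10}$ is $W$-conjugate to one of the classes (\ref{forms}).
\end{lemma}
\begin{proof}
By Lemmas~\ref{lemlo}(4) and~\ref{lemW} we may assume that $D$ is a non-negative combination of the classes (\ref{gens}). Then $D\cdot E_j\ge0$, so $D\cdot J_i\ge-K\cdot D>0$. The other classes in (\ref{gens}) are nef. If some $J_i$ occurs in $D$, then $K+D=(D-J_i)+\sum_{j>i}E_j$ gives $(K+D)\cdot D\ge0$, which is false.

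So $D=dH-m_1E_1-m_2E_2$ with $m_1\ge m_2\ge0$ and $d\ge m_1+m_2$. If $d\ge3$ and $m_1\le d-2$, then $K+D\ge(d-3)(H-E_1-E_2)$ is effective, contrary to $h^2(-D)=0$. If $m_1=d$, then $(K+D)\cdot D=-2d$, so $D=H-E_1$, which is conjugate to $H-E_2$. The remaining cases are $m_1=d-1$ with $m_2\le1$, and $D=2H$.
\end{proof}

To prove the next proposition we degenerate $X_{10}$ to a Coble surface and blow up a curve in the total space. Similar degenerations, with other curves, were used by I.\,Petrakiev \cite{Pe} and by C.\,Ciliberto and R.\,Miranda \cite{CM}.

\begin{prop}\label{propcoble}
Let $D$ be one of the classes (\ref{forms}) and let $m=\chi(D)$. Then $D-2mK$ is not effective on $X_{10}$.
\end{prop}
\begin{proof}
\emph{Step 1: the special surface.} Consider the maps
$$f=(le_1e_2:ve_2:ue_1)\colon\P^1\to\P^2,$$
where $l,e_1,e_2$ are binary forms of degree $2$ and $u,v$ are forms of degree $4$. Rational sextics with ten nodes exist in every characteristic, as general projections of the rational normal curve. Any of them has this form once two of its nodes are placed at $p_1=(0:1:0)$ and $p_2=(0:0:1)$. So a general $f$ parametrizes a sextic with ten nodes $p_1,\ldots,p_{10}$. Let $\Sigma$ be the blow-up of the nodes, and let $C\cong\P^1$ be the strict transform of the sextic. Then $C\sim-2K$, $C^2=-4$ and $D\cdot C=2m$.

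Let $t$ be an affine coordinate on $C$. We claim that, for general $f$, no nonzero section of $\O_\Sigma(D)$ has a restriction to $C$ that vanishes to order $\ge m$ at $t=0$. For $D=E_1$ this says that $e_1(0)\ne0$. In the other three cases use affine coordinates $(1:x:y)$. Bases of $H^0(D)$ are, respectively,
\begin{gather*}
1,\ x,\ y,\ xy,\ y^2,\ y-x^2;\\
y^j\ (j\le d),\ \ xy^j\ (j<d);\qquad\quad y^j,\ xy^j\ (j<d).
\end{gather*}
Among the tuples of forms with $le_1e_2\ne0$ at $t=0$, the claim is an open condition. Take $e_1=1$, $e_2=1-t$, $l=1+t+t^2$, $u=t^2$, $v=tl$. Then $x=t$ and $y=t^2+t^5+\ldots$, and the elements of each basis have orders $0,1,\ldots,m-1$. This proves the claim.

Thus $H^0(D)$ restricts isomorphically onto a subspace $V\subset H^0(\O_C(2m))$. For a two-dimensional subspace $U\subset H^0(\O_C(2))$, multiplication embeds $\Sym^mU$ in $H^0(\O_C(2m))$. The claim says that
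\begin{equation}\label{trans}
V\cap\Sym^mU=0
\end{equation}
for $U=\langle t,t^2\rangle$. So (\ref{trans}) also holds for some $U$ without base points. Fix such a $U$.

\emph{Step 2: the family.} Move the ten points along tangent vectors $\xi=(\xi_1,\ldots,\xi_{10})$ and blow them up. We get a family $\mathcal X$ over a neighbourhood of $0\in\A^1$, with central fibre $\Sigma$. The conormal bundle of $C$ in $\mathcal X$ is an extension
$$0\to\O_C\to N^\vee\to\O_C(4)\to0.$$
Its class $\epsilon(\xi)\in H^1(\O_C(-4))$ is linear in $\xi$, and is the obstruction to deforming $C$ to first order. If $\epsilon(\xi)=0$, then $C$ has a unique first order deformation. It gives a section of the normal bundle $\O_{\P^1}(16)$ of the immersion $f$. The values of this section at the two preimages of $p_i$ are the components of $\xi_i$ normal to the two branches, and they determine $\xi_i$. So $\dim\ker\epsilon\le17$. As $\xi$ ranges over a space of dimension $20$ and $h^1(\O_C(-4))=3$, the map $\epsilon$ is surjective.

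Choose $\xi$ so that $\epsilon(\xi)$, viewed by Serre duality as a functional on $H^0(\O_C(2))$, has kernel $U$. Then $H^0(N^\vee(-2))=U$. The bundle $N^\vee(-2)$ has degree zero, so it is $\O^2$ or $\O(1)\oplus\O(-1)$. In the second case $U$ would have a base point. Hence $N^\vee\cong U\otimes\O_C(2)$, and the map $N^\vee\to\O_C(4)$ is multiplication.

\emph{Step 3: the limit of the line bundle.} Blow up $C$ in $\mathcal X$, and let $Q$ be the exceptional divisor. The central fibre becomes the reduced surface $\Sigma\cup Q$. Its components meet along $C$, which is the section of $Q$ given by $N^\vee\to\O_C(4)$. Let $\mathcal L$ be the line bundle on $\mathcal X$ of class $D-2mK$. It restricts to $\O(D+mC)$ on $\Sigma$ and has degree $-2m$ on $C$. So $\mathcal L(-mQ)$ restricts to $\O(D)$ on $\Sigma$, and its sections over $Q$ form the space
$$H^0(C,(\Sym^mN^\vee)(-2m))=\Sym^mU.$$
Sections over $\Sigma$ and over $Q$ restrict injectively to $C$, with images $V$ and $\Sym^mU$. By (\ref{trans}), $\mathcal L(-mQ)$ has no nonzero sections on $\Sigma\cup Q$. By semicontinuity, $D-2mK$ is not effective on the general fibre of $\mathcal X$, and hence not on $X_{10}$.
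\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
By Lemma~\ref{lemfield} we may assume $\k=\bar\k$. For $\rho\le10$ use Proposition~\ref{propsmall}.

Let $\rho\ge12$. Consider the roots
$$\beta=3H-E_1-\ldots-E_7-2E_{11},\qquad\delta=3H-E_1-\ldots-E_{10}+E_{11}.$$
Two quadratic transformations take $\beta$ to the class of a line through three points, so $\beta$ is real. By Lemma~\ref{lemroot}, $-\beta$ is an element of a toric system, and therefore so is $-s_\delta(\beta)$. Now
$$s_\delta(\beta)=\beta+4\delta=M+2E_{11},\qquad M=(15;5^7,4^3).$$
We have $\chi(M)=136-105-30=1$ and $(K-M)\cdot F<0$. So $s_\delta(\beta)$ is effective, and this toric system is not exceptional.

Let $\rho=11$. By Lemma~\ref{lemroot} we may assume that no root is effective, so that Lemma~\ref{lemW} applies. By Lemma~\ref{lemmodel}, the toric systems on $X$ are $w(A)$ and $\iota w(A)$, where $w\in W$ and $A$ is a model system. The systems $w(A)$ are standard augmentations, both on $X$ and on $X_{10}$. By (\ref{crit}), all the systems $\iota w(A)$ are exceptional if and only if $D-2\chi(D)K$ is not effective for any arc $D$ of any $w(A)$. There are three cases.
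\begin{itemize}
\item If $\chi(D)<0$, this class has degree at most $2-4$ on the nef class $w(F)$, so it is not effective.
\item If $\chi(D)=0$, it is a root, so it is not effective.
\item If $\chi(D)>0$, then $D$ is left-orthogonal on $X_{10}$, and effective there by (\ref{h2}). By Lemma~\ref{lemforms} it is conjugate to one of (\ref{forms}).
\end{itemize}
Conversely, each class (\ref{forms}) is an arc of some $w(A)$. The first two are arcs of (\ref{basic}). The others are pull-backs of elements of systems (\ref{hirz}) on $F_1$ and $F_0$, and they remain arcs if we always augment at the beginning of the collection. This proves the criterion. The surface $X_{10}$ satisfies it by Proposition~\ref{propcoble}.
\end{proof}

\begin{corollary}\label{corten}
The numerically exceptional collections of line bundles of maximal length on $X_{10}$ are the standard augmentations and their images under $\iota$. All of them are exceptional, and none of the images is full.
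\end{corollary}
\begin{proof}
In the notation above, it remains to see that $\iota w(A)$ is not full. If $E$ is an element of $w(A)$ of square $-1$, then $\iota(E)=2K-E$ is negative on $w(F)$. Apply Corollary~\ref{coreff}.
\end{proof}

\subsection{Full toric systems on arbitrary rational surfaces}

Here we prove Theorem~\ref{thC}. On a special surface an element of square $-1$ may be reducible and may even move. The main point is that not all of them can move.

\begin{prop}\label{proprigid}
A full exceptional toric system of length $n\ge5$ on a rational surface has an element $E$ with $E^2=-1$ and $h^0(E)=1$.
\end{prop}
\begin{proof}
Let $I$ be the set of indices $p$ with $A_p^2\ge-1$. It has at least three elements modulo $n$. Indeed, the primitive vectors of the fan of $Y$ satisfy $v_{p-1}+v_{p+1}=-A_p^2\,v_p$, and $0$ is interior to their convex hull. So $v_p$ is not a vertex of this hull if $A_p^2\le-2$.

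Assume that the proposition fails. Then $h^0(A_p)\ge2$ for all $p\in I$, by Corollary~\ref{coreff} and Riemann--Roch. By Lemma~\ref{lemlo}(3) we can choose smooth rational curves $R_p$ such that $R_p^2\ge0$ and $A_p-R_p$ is effective.

(a) \emph{If $p,q\in I$ are distinct and not adjacent, then $R_p\sim R_q$ and $R_p^2=0$.} Let $p+1<q<p+n-1$ and $M=\O(D_{p+1}-D_q)$. Divisors $\Gamma_p\in|A_p|$ and $\Gamma_q\in|A_q|$ define a Koszul complex
$$M(-A_p-A_q)\to M(-A_p)\oplus M(-A_q)\to M.$$
Its four line bundles are negatives of arcs, so its hypercohomology vanishes. An isolated point of $\Gamma_p\cap\Gamma_q$ would split off, in the derived category, a nonzero sheaf of finite length. So there are no such points. Now fix the residual parts of $\Gamma_p$ and $\Gamma_q$, and move $R_p$ and $R_q$ in their base point free systems. If $R_p\cdot R_q>0$, this produces an isolated point. Hence $R_p\cdot R_q=0$. By the Hodge index theorem the two classes are proportional and have square zero. Both have degree $-2$ on $K$, so they are equal.

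(b) \emph{If $R_p^2=0$, then $A_p\cdot R_p\ge1$.} Otherwise $A_p\sim R_p$ by Lemma~\ref{lemlo}(1). Then $T_p$ is a fibre of a ruling of $Y$. The $n-3\ge2$ invariant curves disjoint from $T_p$ form a reducible fibre, so one of them, $T_q$, has square $-1$. By (a) we have $A_q\cdot R_q=A_q\cdot A_p=0$. Thus $A_q\sim R_q$, contrary to $A_q^2=-1$.

(c) \emph{If $R_p^2=0$, then $(D_a-D_p)\cdot R_p\ge1$ for $p<a<p+n$.} For $a=p+1$ this is (b). For the other $a$ it is the upper bound of Lemma~\ref{lemlo}(2), applied to $D=A_p$, $C=R_p$ and $M=\O(D_{p+1}-D_a)$.

Among three elements of $I$, two are not adjacent. So there are $p<s<q<p+n-1$ in $I$. By (a), $R_p\sim R_q$. Call this class $R$ and put $d_a=D_a\cdot R$. Then $d_{p+n}=d_p+2$. Applying (c) to $q$, we get $d_q\le d_p+1$. If $R_s\sim R$, then (c) gives $d_q\ge d_s+1\ge d_p+2$. If not, then $R_s\cdot R>0$ by the Hodge index theorem, and (a) forces $s=p+1=q-1$. Then $d_q-d_p=A_p\cdot R+A_s\cdot R\ge2$. In both cases we have a contradiction.
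\end{proof}

We now remove the leaves of $E$ one at a time. For a single divisor this reduction is due to A.\,Hochenegger and D.\,Ploog \cite{HoP}. Lemma~\ref{lemlo}(2) lets us carry the whole collection along.

\begin{proof}[Proof of Theorem~\ref{thC}]
(1) By Propositions~\ref{propaug} and~\ref{propop}, any system obtained by the three operations is full and exceptional and satisfies (\ref{h2}).

Conversely, let $A$ be full and exceptional with $n\ge5$. Let $E$ be the effective divisor given by Proposition~\ref{proprigid}. We use induction on $n$, and then on the number of components of $E$ counted with multiplicities. If $E$ is prime, it is a $(-1)$-curve and Proposition~\ref{propaug} applies.

Otherwise let $C$ be a leaf of $E$. Both $C$ and $E-C$ are left-orthogonal with $h^0=1$. So the numbers $\chi(C)$ and $\chi(E-C)$ are at most $1$, and their sum is $1$. Hence $C^2\in\{-1,-2\}$. Normalize so that $E=A_1$ and $D_2=0$. Then $D_1\cdot C=-C^2-1\in\{0,1\}$. For $3\le a\le n$, Lemma~\ref{lemlo}(2) with $M=\O(-D_a)$ gives $D_a\cdot C\in\{0,1\}$. So $C$ is balanced.

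If $C^2=-2$, the twist $s_C(A)$ is full and exceptional, and it contains the element $s_C(E)=E-C$. If $C^2=-1$, then $E\cdot C=0$, so $E=p^*E'$, where $p\colon X\to X'$ contracts $C$. For general $y\in X'$ the system is full and exceptional on $X_y$, by openness, and $y\notin E'$. In both cases the new element has square $-1$, has $h^0=1$, and has fewer components. Since twists and moves are invertible, the induction is complete.

(2) Now every component of $E$ has square $-1$ or $-2$. Since $-K\cdot E=1$, exactly one of them is a $(-1)$-curve, and it has multiplicity one. If $E$ is not prime, Lemma~\ref{lemlo}(1) provides a leaf of square $-2$. So twists alone turn $A$ into an augmentation of a full exceptional system $A'$ on a blow-down $X'$. The surface $X'$ again has no $(-m)$-curves with $m\ge3$, and its $(-2)$-curves avoid the centre of the blow-up. A $(-2)$-curve balanced for $A'$ is therefore balanced for the augmentation, and the twist in it commutes with augmenting. Induction on $n$ finishes the proof.
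\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} T.\,Aihara, O.\,Iyama, ``Silting mutation in triangulated categories'', \textit{J.\,London Math.\,Soc.}, 85:633--668, 2012.

\bibitem{CM} C.\,Ciliberto, R.\,Miranda, ``Homogeneous interpolation on ten points'', arXiv:0812.0032.

\bibitem{El} A.\,Elagin, ``A criterion for left-orthogonality of an effective divisor on a surface'', arXiv:1610.02325.

\bibitem{EL} A.\,Elagin, V.\,Lunts, ``On full exceptional collections of line bundles on del Pezzo surfaces'', arXiv:1505.06477.

\bibitem{EXZ} A.\,Elagin, J.\,Xu, S.\,Zhang, ``On exceptional collections of line bundles on weak del Pezzo surfaces'', arXiv:1710.03972.

\bibitem{dF} T.\,de Fernex, ``Negative curves on very general blow-ups of $\P^2$'', in \textit{Projective varieties with unexpected properties}, de Gruyter, 2005.

\bibitem{HP} L.\,Hille, M.\,Perling, ``Exceptional sequences of invertible sheaves on rational surfaces'', \textit{Compos.\,Math.}, 147(4):1230--1280, 2011.

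\bibitem{Ho} A.\,Hochenegger, ``Exceptional sequences of line bundles and spherical twists: a counterexample'', \textit{Beitr.\,Algebra Geom.}, 54, 2013.

\bibitem{HoP} A.\,Hochenegger, D.\,Ploog, ``Rigid divisors on surfaces'', arXiv:1607.08198.

\bibitem{Kr1} J.\,Krah, ``Mutations of numerically exceptional collections on surfaces'', arXiv:2211.07724.

\bibitem{Kr2} J.\,Krah, ``A phantom on a rational surface'', \textit{Invent.\,Math.}, 235:1009--1018, 2024.

\bibitem{Ku} A.\,Kuznetsov, ``Height of exceptional collections and Hochschild cohomology of quasiphantom categories'', \textit{J.\,Reine Angew.\,Math.}, 708:213--243, 2015.

\bibitem{LZ} X.\,Lin, S.\,Zhang, ``Orlov's rationality conjecture for surfaces'', arXiv:2609.21807.

\bibitem{MXY} S.\,Ma, Y.\,Xiong, S.\,Yang, ``Echoes of phantoms on rational surfaces'', arXiv:2608.11796.

\bibitem{Na} M.\,Nagata, ``On rational surfaces, II'', \textit{Mem.\,Coll.\,Sci.\,Univ.\,Kyoto Ser.\,A Math.}, 33:271--293, 1960.

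\bibitem{Or} D.\,Orlov, ``Projective bundles, monoidal transformations and derived categories of coherent sheaves'', \textit{Russian Acad.\,Sci.\,Izv.\,Math.}, 41:133--141, 1993.

\bibitem{Pe} I.\,Petrakiev, ``Multiple points in $\P^2$ and degenerations to elliptic curves'', arXiv:math/0403464.

\bibitem{ST} P.\,Seidel, R.\,Thomas, ``Braid group actions on derived categories of coherent sheaves'', \textit{Duke Math.\,J.}, 108:37--108, 2001.

\bibitem{Vi} C.\,Vial, ``Exceptional collections, and the N\'eron--Severi lattice for surfaces'', arXiv:1504.01776v3.

\bibitem{Vin} E.\,B.\,Vinberg, ``Some arithmetical discrete groups in Lobachevskii spaces'', in \textit{Discrete subgroups of Lie groups and applications to moduli}, Oxford Univ.\,Press, 1975.

\end{thebibliography}
\end{document}
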